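\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\Qhat}{\widehat{Q}}
\newcommand{\Pbar}{\overline{\Phi}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\title{The tight constant in the time-uniform DKW inequality\\
with applications to sequential quantile estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We bound the probability that the empirical distribution function of an
  i.i.d.\ sample ever leaves a shrinking band around the truth. The bound is
  explicit and non-asymptotic, and its leading constant is optimal: its ratio to
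  the true probability tends to one at small error levels and large starting
  times. It applies to every sufficiently regular boundary allowed by Chung's
  integral test. A special case strictly narrows the time-uniform
  Dvoretzky-Kiefer-Wolfowitz band of Howard and Ramdas whenever that band is
  nontrivial, reducing the squared radius by about a quarter at the 95\% level.
  We also give a confidence sequence for all quantiles simultaneously whose
  radius at each level $p$ is asymptotic to $\sqrt{2p(1-p)t^{-1}\log\log t}$,
  the best possible even for one quantile chosen in advance.
\end{abstract}

\section{Introduction}

An analyst who watches data accumulate needs error bounds which survive repeated
inspection. For a distribution function $F$, estimated by the empirical
distribution function $\Fhat_t$ of $t$ i.i.d.\ observations, the fixed-sample
problem has a definitive answer. The Dvoretzky-Kiefer-Wolfowitz (DKW) inequality
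gives $\P(\norm{\Fhat_t-F}>\sqrt{h/(2t)})\le 2e^{-h}$, and the constant $2$ is
optimal \citep{dkw,massart}. The standard sequential counterpart is Theorem~2 of
\citet{hr}: for $m\ge1$ and $C\ge7$,
\begin{equation}\label{eq:hr}
  \P\left(\exists t\ge m:\ \norm{\Fhat_t-F}>
  0.85\sqrt{\frac{\log\log(et/m)+C}{t}}\right)\le 1612\,e^{-1.25C}.
\end{equation}
This has the right rate in $t$, but leaves open how much width uniformity over
time really requires.

In this paper we determine that cost. For any function $h$ satisfying mild shape
conditions, Theorem~\ref{th:main} gives
\begin{equation}\label{eq:main}
  \P\left(\exists t\ge m:\ \norm{\Fhat_t-F}>
  \sqrt{\frac{h(\log(t/m))}{2t}}+\frac1t\right)
  \le 14e^{-h(0)}+2\int_0^\infty\bigl(h(u)+3.4\bigr)e^{-h(u)}\,du .
\end{equation}
Theorem~\ref{th:exact} shows that the left side is asymptotic to
$2\int_0^\infty he^{-h}\,du$. Informally, a single look at the data costs
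$2e^{-h}$, while continuous monitoring costs $2he^{-h}$ per unit of $\log t$.
For example, with probability at least $0.95$,
\begin{equation}\label{eq:example}
  \norm{\Fhat_t-F}\le0.85\sqrt{\frac{\log\log(et)+5.1}{t}}+\frac1t
  \quad\text{for all }t\ge1 .
\end{equation}
The numerically optimized version of \eqref{eq:hr} needs $8.12$ in place of
$5.1$, and the term $1/t$ never cancels this gain while that band is nontrivial.

The same method handles bands which narrow in the tails.
Corollary~\ref{co:adaptive} covers all quantiles at all times, and attains at
every level $p$ the lower bound of \citet[Proposition~1]{hr} for a single
quantile, including its constant. Their $p$-dependent band (their Theorem~5) has
the slower rate $\sqrt{t^{-1}\log t}$ for $p\ne1/2$.

\subsection{Related work}

Time-uniform bounds on $\norm{\Fhat_t-F}$ go back to \citet{dr} and
\citet{stanley}. \Citet{hr} proved \eqref{eq:hr} by combining a maximal
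inequality with a union bound over geometric epochs. Their general result
permits any multiplier $A>1/\sqrt2$ in place of $0.85$, but not the limiting
value $1/\sqrt2$, which we attain. Related epoch-based bounds are due to
\citet{maillard} and, by way of reverse submartingales, \citet{mr}. We know of no
earlier finite-sample bound for this crossing probability which is
asymptotically exact.

On the asymptotic side, \citet{chung} showed that for continuous $F$ and
$\lambda_t\uparrow\infty$, the event $\sqrt t\norm{\Fhat_t-F}>\lambda_t$ occurs
infinitely often with probability zero or one according as
$\sum_t t^{-1}\lambda_t^2e^{-2\lambda_t^2}$ converges or diverges. Inequality
\eqref{eq:main} is a finite-sample form of the convergent half. Approximations
to high-level crossing probabilities are well developed for Gaussian fields
\citep{pickands,piterbarg} and for asymptotically Gaussian fields, including
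empirical processes \citep{chanlai}. Our lower bound uses the methods of that
literature, and its role is to certify the constant in \eqref{eq:main}.

Fixed-sample bands based on the Kullback-Leibler divergence originate with
\citet{bj} and were refined by \citet{dw}. In the sequential setting,
\citet{cfr} obtain variance-adaptive bands which improve numerically on those of
\citet{hr}. They note that their bands shrink no faster than
$\sqrt{t^{-1}\log t}$, and suggest another betting strategy as a route to the
iterated-logarithm rate. \Citet{mh} and \citet{hzr} allow dependent
observations, with width guarantees that also carry a factor $\sqrt{\log t}$.

Our proofs borrow several ideas. Comparing a crossing probability with the time
spent beyond the boundary is the basis of the sojourn method of \citet{berman}
and the clumping heuristic of \citet{aldous}. We make this comparison
non-asymptotic, without losing the constant, through a binomial inequality of
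\citet{ad} in the form proved by \citet{zs}. At fixed times we use the
martingale of \citet{reeve}, and a last-crossing decomposition of the kind used
by \citet{ls} to approximate Berk-Jones $p$-values.

\subsection{Paper outline}

Section~\ref{sec:warmup} explains the method. Section~\ref{sec:dkw} states the
time-uniform DKW inequality and its converse, and Section~\ref{sec:adaptive}
treats bands that depend on the quantile. Section~\ref{sec:numerical} compares
constants. Proofs are in Section~\ref{sec:proofs}.

\section{Warmup: one crossing leads to many}\label{sec:warmup}

A union bound over time is wasteful because a process which has just crossed a
boundary tends to remain beyond it for a while. This is easy to quantify for a
standard Brownian motion $W$ and a smooth increasing boundary $b$ with
$\int_m^\infty b'(t)^2dt=\infty$. Write $\Pbar$ for the standard normal tail
function. If $W_s\ge b(s)$, then by the Cauchy-Schwarz inequality the
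conditional probability that $W_t>b(t)$ at a later time $t$ is at least
\[
  \Pbar\left(\frac{b(t)-b(s)}{\sqrt{t-s}}\right)\ge\Pbar\bigl(\sqrt{2A(t)}\bigr),
  \qquad A(t):=\int_s^t\frac{b'(r)^2}{2}\,dr .
\]
Now measure time by the clock $A$. Since
\begin{equation}\label{eq:quarter}
  \int_0^\infty\Pbar\bigl(\sqrt{2a}\bigr)\,da=\frac14,
\end{equation}
the first crossing is followed, on average, by at least a quarter of a unit of
time beyond the boundary. Hence
\[
  \P(\exists t\ge m:W_t\ge b(t))\le4\int_m^\infty\frac{b'(t)^2}{2}\,
  \P(W_t>b(t))\,dt .
\]
The argument applies equally to a family of processes, because after the first
crossing we need only follow the member which crossed. No union bound over the
family is required.

To state the version we use, let $U_1,U_2,\dots$ be i.i.d.\ uniform on $(0,1)$
and let $N_t(p):=\#\{i\le t:U_i\le p\}$. Write
$\kl(q,p):=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$. Let $\kl_+(q,p)$ equal $0$
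for $q\le p$, $\kl(q,p)$ for $p\le q\le1$, and $\infty$ for $q>1$. This function
is convex and nondecreasing in $q$.

\begin{lemma}[From fixed times to all times]\label{le:transfer}
  Let $\mathcal P\subset(0,1)$ be countable. For each $p\in\mathcal P$, take an
  integer $m_p\ge1$ and real sequences $B_t(p),a_t(p)$, $t\ge m_p$, with
  $a_t(p)\ge\kl_+(B_{t+1}(p)-B_t(p),p)$ and $\sum_ta_t(p)=\infty$. Then, with
  $\sup\emptyset:=0$,
  \[
    \P\bigl(\exists p\in\mathcal P,\,t\ge m_p:N_t(p)\ge B_t(p)+1\bigr)
    \le4\sum_{t\ge1}\E\sup_{p:\,m_p\le t}a_t(p)\,\mathbf 1\{N_t(p)>B_t(p)\}.
  \]
\end{lemma}

The shift by one observation is a continuity correction. It is the source of
the term $1/t$ in \eqref{eq:main}.

\section{A time-uniform DKW inequality with the tight constant}\label{sec:dkw}

Let $X_1,X_2,\dots$ be i.i.d.\ real observations with an arbitrary distribution
function $F$. As in \citet{hr}, put $Q(p):=\sup\{x:F(x)\le p\}$ and
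$Q^-(p):=\sup\{x:F(x)<p\}$, and define $\Qhat_t,\Qhat^-_t$ from $\Fhat_t$ in the
same way, allowing the values $\pm\infty$. Times $t$ and $m$ are positive
integers.

Call $h:[0,\infty)\to\R$ \emph{regular} if it is concave, differentiable and
nondecreasing, with $h(0)\ge5.4$, $h'(0)\le2$, and
\[
  I(h):=\int_0^\infty h(u)e^{-h(u)}\,du<\infty .
\]
The last condition cannot be dropped: without it, Chung's test shows that for
continuous $F$ the band is violated with probability one.

\begin{theorem}[Time-uniform DKW inequality]\label{th:main}
  Let $h$ be regular, let $m\ge1$, and set
  \[
    g_t:=\sqrt{\frac{h(\log(t/m))}{2t}}+\frac1t,\qquad
    \alpha(h):=14e^{-h(0)}+2\int_0^\infty(h(u)+3.4)e^{-h(u)}\,du .
  \]
  Then $\P(\exists t\ge m:\norm{\Fhat_t-F}>g_t)\le\alpha(h)$. Likewise, with
  probability at least $1-\alpha(h)$,
  \[
    \Qhat^-_t(p-g_t)\le Q^-(p)\le Q(p)\le\Qhat_t(p+g_t)
    \quad\text{for all }t\ge m,\ p\in(0,1).
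  \]
\end{theorem}

Section~\ref{sec:proof_main} proves a more general version which does not
require concavity. Two choices of $h$ give closed forms. Here and below,
$\ell_t:=\log(e+\log(t/m))$.

\begin{corollary}\label{co:closed}
  Let $m\ge1$.
  \begin{enumerate}
  \item[(a)] For $C\ge4$,
  \[
    \P\left(\exists t\ge m:\norm{\Fhat_t-F}>
    0.85\sqrt{\frac{\log\log(et/m)+C}{t}}+\frac1t\right)
    \le(6.5C+44)e^{-1.445C}.
  \]
  \item[(b)] For $C\ge4.4$,
  \[
    \P\left(\exists t\ge m:\norm{\Fhat_t-F}>
    \sqrt{\frac{\ell_t+3\log\ell_t+C}{2t}}+\frac1t\right)\le(C+12.1)e^{-C}.
  \]
  \end{enumerate}
\end{corollary}

The radius in (b) is asymptotic to $\sqrt{(2t)^{-1}\log\log t}$, the exact
constant in the law of the iterated logarithm. Even the coefficient $3$ cannot be
lowered to $2$, since $I(h)$ would then diverge. The next result shows that
$\alpha(h)$ is asymptotically the true error probability, whatever the shape of
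$h$.

\begin{theorem}[Exactness]\label{th:exact}
  Let $F$ be continuous. Let $h_n$ be regular functions with $I(h_n)\to0$, and
  let $m_n\ge h_n(0)^4$. Then, as $n\to\infty$,
  \[
    \P\left(\exists t\ge m_n:\norm{\Fhat_t-F}>
    \sqrt{\frac{h_n(\log(t/m_n))}{2t}}+\frac1t\right)
    \sim2I(h_n)\sim\alpha(h_n).
  \]
  The same holds with the term $1/t$ deleted.
\end{theorem}

In this regime, lowering $h$ by any fixed $\delta>0$ multiplies the true error
probability by $e^\delta+o(1)$. So no method can certify the lowered band at
level $\alpha(h)$. We make no claim of optimality for the lower-order constants
$14$ and $3.4$.

\section{Confidence sequences adapted to every quantile}\label{sec:adaptive}

A band of constant width ignores the small variance of $\Fhat_t$ in the tails.
To exploit it, we measure deviations by
\[
  D_t(q,p):=t\,\min\{\kl(q',p):q'\in[0,1],\ |q'-q|\le1/t\}.
\]
For $R>\log2$, write $J_R:=[e^{-R},1-e^{-R}]$.

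\begin{theorem}[Time-uniform Berk-Jones inequality]\label{th:bj}
  Let $R>\log 2$, and suppose that $h_t\ge4$ and $h_t/t$ is nonincreasing for
  $t\ge m$. Then
  \[
    \P\bigl(\exists t\ge m,\,x\in\R:\ F(x)\in J_R,\
    D_t(\Fhat_t(x),F(x))>h_t\bigr)
    \le\frac{8(R+5)}{\sqrt\pi}\sum_{t\ge m}\frac{h_t^{3/2}e^{-h_t}}{t}.
  \]
  The power $3/2$ cannot be reduced, even if the factor before the sum is
  replaced by an arbitrary function of $R$.
\end{theorem}

A union bound over doubling values of $R+5$ then covers all quantiles.

\begin{corollary}[Quantile-adaptive confidence sequence]\label{co:adaptive}
  Fix $\alpha\in(0,1)$ and $m\ge1$. Let $\Lambda(p):=5-\log\min(p,1-p)$ and
  \[
    H_t(p):=\ell_t+2\log\ell_t+\log\frac{6.2\,\Lambda(p)^2}{\alpha},\qquad
    h_t(p):=H_t(p)+\tfrac32\log(2H_t(p)).
  \]
  Let $[q^-_t(p),q^+_t(p)]:=\{q\in[0,1]:t\kl(q,p)\le h_t(p)\}$. With probability
  at least $1-\alpha$,
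  \[
    \Qhat^-_t\bigl(q^-_t(p)-1/t\bigr)\le Q^-(p)\le Q(p)\le
    \Qhat_t\bigl(q^+_t(p)+1/t\bigr)\quad\text{for all }t\ge m,\ p\in(0,1).
  \]
\end{corollary}

For fixed $p$ we have $h_t(p)\sim\log\log t$, and
$\kl(q,p)\sim(q-p)^2/(2p(1-p))$ as $q\to p$. Both radii are therefore asymptotic
to $\sqrt{2p(1-p)t^{-1}\log\log t}$. By Proposition~1 of \citet{hr}, for
continuous $F$ no smaller constant is possible even for a single $p$. To first
order, uniformity over quantiles costs nothing.

\section{Numerical comparison of bounds}\label{sec:numerical}

Corollary~\ref{co:closed}(a) dominates \eqref{eq:hr} throughout its range. Given
$C\ge7$, apply the corollary with $C-3$. At $C=7$ our error bound is below
$0.22$ and that of \eqref{eq:hr} is above $0.25$. Ours remains smaller for larger
$C$, since its logarithmic derivative is at most $6.5/70-1.445<-1.25$. Next let
$r_t$ be the radius in \eqref{eq:hr}, and $r_t'$ the same expression with $C-3$.
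Whenever $r_t\le1$,
\[
  r_t-r_t'=\frac{3(0.85)^2}{t(r_t+r_t')}>\frac1t .
\]
So our band has a smaller error bound and is strictly narrower at every time at
which \eqref{eq:hr} is informative. Since $8.12-5.1>3$, the same calculation
justifies the claim made after \eqref{eq:example}.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
 & $t=10^2$ & $10^3$ & $10^4$ & $10^6$\\
\midrule
\citet{hr}, optimized, $C=8.12$ & 2.67 & 2.71 & 2.75 & 2.80\\
Corollary~\ref{co:closed}(a), $C=5.1$ & 2.32 & 2.31 & 2.33 & 2.37\\
Corollary~\ref{co:closed}(b), $C=5.9$ & 2.33 & 2.34 & 2.37 & 2.43\\
DKW, valid at one time only & 1.36 & 1.36 & 1.36 & 1.36\\
\bottomrule
\end{tabular}
\caption{Radius times $\sqrt t$ for 95\% bands with $m=1$. Our radii include the
term $1/t$.}\label{tab}
\end{table}

In Table~\ref{tab}, Corollary~\ref{co:closed}(a) reduces the squared radius by
24--28\%. The advantage of Corollary~\ref{co:adaptive}, by contrast, is
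asymptotic. We have not optimized the leading factor in Theorem~\ref{th:bj}, and
we do not claim to improve on \citet{cfr} at moderate sample sizes.

\section{Proofs}\label{sec:proofs}

We may take $X_i=Q^-(U_i)$, so that $\Fhat_t(x)=N_t(F(x))/t$. All upper bounds
thus reduce to the uniform case. Replacing $U_i$ by $1-U_i$ exchanges upper and
lower deviations, so it suffices to bound upper deviations and double the result.
Finally, $F(Q^-(p))\ge p$, while $F(x)\le p$ for $x<Q(p)$. Hence
\begin{equation}\label{eq:invert}
  l\le N_t(p)/t\le r\quad\Longrightarrow\quad
  \Qhat^-_t(l)\le Q^-(p)\le Q(p)\le\Qhat_t(r),
\end{equation}
which converts bounds on $N_t$ into the stated bounds on quantiles.

For $\varepsilon>0$ and $q\in(0,1]$, let $x_\varepsilon(q)$ be the solution
$x\in(0,q)$ of $\kl(q,x)=\varepsilon$. It is convex in $q$ because $\kl$ is
jointly convex. For $q<1$, implicit differentiation gives, with
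$x=x_\varepsilon(q)$ and $\theta:=\logit q-\logit x>0$,
\begin{equation}\label{eq:slope}
  x_\varepsilon'(q)=-\frac{\partial_q\kl(q,x)}{\partial_x\kl(q,x)}
  =\frac{\theta x(1-x)}{q-x}=\frac{1-x}{1-q}\cdot\frac{\theta}{e^\theta-1}>0 .
\end{equation}
The following lemma restates results of \citet{reeve}. We include a proof for
completeness.

\begin{lemma}\label{le:tangent}
  Fix $t\ge1$ and $\varepsilon>0$.
  \begin{enumerate}
  \item[(a)] If $T$ is the tangent line to $x_\varepsilon$ at $q_*\in(0,1)$, then
    $\P(\exists p\in(0,1):p\le T(N_t(p)/t))\le e^{-t\varepsilon}$.
  \item[(b)] If $d\in(0,1)$ and $\kl(p+d,p)\ge\varepsilon$ on an interval
    $J\subseteq(0,1-d)$, then
    $\P(\exists p\in J:N_t(p)>t(p+d))\le e^{-t\varepsilon}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $p_*:=x_\varepsilon(q_*)$ and $w:=(q_*-p_*)/(1-q_*)$. For $p<p'$, given
  $(N_t(r))_{r\ge p'}$, the count $N_t(p)$ is binomial with parameters $N_t(p')$
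  and $p/p'$. So $M(p):=(1+w/p)^{N_t(p)}(1+w)^{-t}$ is a mean-one martingale as
  $p$ decreases from $1$, and
  $\P(\sup_pM(p)\ge e^{t\varepsilon})\le e^{-t\varepsilon}$.

  Put $c:=\varepsilon+\log(1+w)$ and $y(q):=w/(e^{c/q}-1)$, with $y(0):=0$. Then
  $M(p)\ge e^{t\varepsilon}$ exactly when $p\le y(N_t(p)/t)$. The expression
  $q\log(1+w/p)-\log(1+w)$, as a function of $q$, is the tangent to
  $\kl_+(\cdot,p)$ at $(p+w)/(1+w)$. It is therefore at most $\kl_+(q,p)$, with
  equality at $(q_*,p_*)$. Thus $y\le x_\varepsilon$ with equality at $q_*$, and
  $T$ is also tangent to $y$. Finally $y'(q)=(w/c)(z/\sinh z)^2$ with $z=c/(2q)$,
  which increases in $q$. So $y$ is convex and $T\le y$.

  (b) By monotone convergence we may take $J$ compact. Let $p_*$ minimize
  $\kl(p+d,p)$ on $J$, increase $\varepsilon$ to the minimum value, and put
  $q_*:=p_*+d$. By \eqref{eq:slope}, the first-order condition at $p_*$ reads
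  $(x'_\varepsilon(q_*)-1)(p-p_*)\ge0$ for $p\in J$. This says $T(p+d)\ge p$ on
  $J$. As $T$ is increasing, (a) applies.
\end{proof}

\subsection{Proof of Lemma~\ref{le:transfer}}

The theorem of \citet{zs} implies that a binomial variable $Z$ with parameters
$n,p$ satisfies
\[
  \P(Z\ge k)\ge\Pbar\Bigl(\operatorname{sgn}(k-np)\sqrt{2n\kl(k/n,p)}\Bigr),
  \qquad k=1,\dots,n-1 .
\]
This also holds for $k=n$, since $\Pbar(z)\le e^{-z^2/2}$ for $z\ge0$. Taking
$k=\lfloor y\rfloor$, we obtain
\begin{equation}\label{eq:zs}
  \P(Z>y-1)\ge\Pbar\Bigl(\sqrt{2n\kl_+(y/n,p)}\Bigr)\quad\text{for all }y\in\R,
\end{equation}
the cases $y<1$ and $y>n$ being trivial.

Let $V_t\ge0$ be the supremum in the statement of the lemma. Partition the
crossing event according to the first crossing time $s$ and the first $p$, in a
fixed enumeration of $\mathcal P$, which crosses at that time. Each piece belongs
to $\mathcal F_s:=\sigma(U_1,\dots,U_s)$. Work on one piece, drop $p$ from the
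notation, and put $A_t:=\sum_{i=s}^{t-1}a_i$. For $t>s$, Jensen's inequality gives
\[
  (t-s)\kl_+\left(\frac{B_t-B_s}{t-s},p\right)\le A_t .
\]
Since $N_s\ge B_s+1$, we have $N_t>B_t$ whenever $N_t-N_s>B_t-B_s-1$. So
\eqref{eq:zs} yields $\P(N_t>B_t\mid\mathcal F_s)\ge\Pbar(\sqrt{2A_t})$, which is
also true for $t=s$. Because $\Pbar$ decreases and $A_t\uparrow\infty$,
\[
  \E\Bigl[\sum_{t\ge s}V_t\Bigm|\mathcal F_s\Bigr]
  \ge\sum_{t\ge s}(A_{t+1}-A_t)\Pbar\bigl(\sqrt{2A_t}\bigr)\ge\frac14
\]
by \eqref{eq:quarter}. Summing over the pieces shows that $\sum_t\E V_t$ is at
least a quarter of the crossing probability. \qed

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{co:closed}}
\label{sec:proof_main}

We first treat general boundaries.

\begin{theorem}\label{th:general}
  Let $(b_t)_{t\ge m}$ be positive and nondecreasing, with $b_t/t$ nonincreasing
  and $b_t^2/t\to\infty$. Writing $\Delta_t:=b_{t+1}-b_t$, we have
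  \[
    \P\bigl(\exists t\ge m:t\norm{\Fhat_t-F}>b_t+1\bigr)
    \le2\sum_{t\ge m}\left(8\Delta_t^2+6.8\frac{\Delta_t}{b_t}\right)e^{-2b_t^2/t}.
  \]
\end{theorem}

\begin{proof}
  Put $d_t:=b_t/t$, so that $0\le\Delta_t\le d_t$. Let $\mathcal P$ consist of the
  rational $p\in(0,1)$ with $p+d_t<1$ for some $t\ge m$, and let $m_p$ be the
  first such $t$. Take $B_t(p):=tp+b_t$ and $a_t(p):=\kl(p+\Delta_t,p)$. By the
  Pinsker and Cauchy-Schwarz inequalities,
  $\sum_{m_p\le i<t}a_i(p)\ge2(b_t-b_{m_p})^2/t\to\infty$. By right-continuity,
  if $\sup_p(N_t(p)-tp)>b_t+1$ for some $t\ge m$, then the crossing event of
  Lemma~\ref{le:transfer} occurs.

  The function $r_p(\delta):=\kl(p+\delta,p)-2\delta^2$ is convex and nonnegative,
  and vanishes at zero. Hence
  \begin{equation}\label{eq:weight}
    a_t(p)=2\Delta_t^2+r_p(\Delta_t)
    \le2\Delta_t^2+\frac{\Delta_t}{b_t}\,t\,r_p(d_t).
  \end{equation}
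  Let $\mathcal V_t:=\{p\in\mathcal P:m_p\le t,\ N_t(p)>B_t(p)\}$.
  Lemma~\ref{le:tangent}(b) with $\varepsilon=2d_t^2$ gives
  $\P(\mathcal V_t\ne\emptyset)\le e^{-2b_t^2/t}$. Since $\kl(p+d_t,p)$ is convex
  in $p$, the set $\{p\in(0,1-d_t):t\,r_p(d_t)\ge y\}$ is a union of at most two
  intervals. Applying Lemma~\ref{le:tangent}(b) to each, we find for $y>0$ that
  \[
    \P\bigl(\exists p\in\mathcal V_t:t\,r_p(d_t)\ge y\bigr)
    \le e^{-2b_t^2/t}\min(1,2e^{-y}).
  \]
  Integrating over $y$ and using \eqref{eq:weight},
  \[
    \E\sup_{p\in\mathcal V_t}a_t(p)\le
    \left(2\Delta_t^2+(1+\log2)\frac{\Delta_t}{b_t}\right)e^{-2b_t^2/t}.
  \]
  Now apply Lemma~\ref{le:transfer}, note that $4(1+\log2)<6.8$, and double.
\end{proof}

To deduce Theorem~\ref{th:main}, write $u=\log(t/m)$ and take
$b(t):=\sqrt{th(u)/2}$. The hypotheses above hold because $0\le h'\le2\le h$, and
because $I(h)<\infty$ forces $h\to\infty$. As a geometric mean of positive concave
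functions, $b$ is concave. Thus $\Delta_t\le b'(t)=b(t)(1+h'/h)/(2t)$, and the
$t$th summand in Theorem~\ref{th:general} is at most $\psi(u)/t$, where
\[
  \psi:=(1+h'/h)(h+h'+3.4)e^{-h}\le(h+3.4)e^{-h}+3h'e^{-h}.
\]
The inequality uses $h'+3.4\le5.4\le h$. The function $\psi$ is nonincreasing,
since $h$ is nondecreasing and $h'$ is nonincreasing.

A violation at time $t$ requires $b(t)+1<t$, and hence $t>1+h(0)/2$. We may
therefore apply Theorem~\ref{th:general} from time
$t_0:=\max(m,\lceil1+h(0)/2\rceil)$. Then
\[
  \sum_{t\ge t_0}\frac{\psi(\log(t/m))}{t}\le\frac{\psi(0)}{t_0}
  +\int_0^\infty\psi\,du,\qquad
  \frac{\psi(0)}{t_0}\le\frac{2(h(0)+5.4)}{h(0)}e^{-h(0)}\le4e^{-h(0)} .
\]
Since $\int_0^\infty3h'e^{-h}du=3e^{-h(0)}$, twice this sum is at most
$\alpha(h)$. The quantile statement follows from \eqref{eq:invert}.

For Corollary~\ref{co:closed}(a), take $h(u)=s(C+\log(1+u))$ with
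$s=2(0.85)^2=1.445$. Then
\[
  \alpha(h)=\left(14+\frac{2(sC+3.4)}{s-1}+\frac{2s}{(s-1)^2}\right)e^{-sC}
  \le(6.5C+44)e^{-sC}.
\]
For (b), take $h=C+\ell+3\log\ell$ with $\ell=\log(e+u)$, so that $h(0)=C+1$ and
$h'(0)=4/e$. Then
\[
  e^C\alpha(h)=\frac{14}{e}+2\int_1^\infty\frac{C+3.4+\ell+3\log\ell}{\ell^3}\,d\ell
  =\frac{14}e+C+6.9\le C+12.1. \qquad\qed
\]

\subsection{Proof of Theorem~\ref{th:exact}}

We suppress the index $n$ and write $I=I(h)$. Since $h'\le2$, we have
$I\ge\frac12\int h'he^{-h}du\ge\frac12h(0)e^{-h(0)}$. Hence $h(0)\to\infty$,
$e^{-h(0)}=o(I)$ and $\alpha(h)\sim2I$. Moreover,
\begin{equation}\label{eq:hsmall}
  h(\log(t/m))\le h(0)+2\log t=O(t^{1/4})\quad\text{uniformly in }t\ge m .
\end{equation}
For fixed $\delta>0$, replacing $h$ by $h\pm\delta$ therefore moves the boundary
$\sqrt{th/2}$ by at least a constant times $t^{3/8}$, and multiplies $I$ by
$e^{\mp\delta}+o(1)$. Applying Theorem~\ref{th:main} to $h-\delta$ and letting
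$\delta\downarrow0$ proves the upper bound, with or without the term $1/t$.

\paragraph{Reduction to a Gaussian problem.}
Let $K$ be a Kiefer process, the continuous centered Gaussian process with
$\E K(p,t)K(p',t')=(p\wedge p'-pp')(t\wedge t')$. By \citet[Theorem~4]{kmt}, there
are a coupling and positive absolute constants such that, for $t\ge2$ and $x>0$,
\[
  \P\Bigl(\sup_p|N_t(p)-tp-K(p,t)|>(c_1\log t+x)\log t\Bigr)\le c_2e^{-c_3x}.
\]
Take $x=(h(0)+2\log t)/c_3$ and sum over $t\ge m$. Outside an event of probability
$O(e^{-h(0)})=o(I)$, the coupling error is $O(t^{1/4}\log t)$ for all $t\ge m$.
Passing to $h+\delta$ absorbs this error and the term $1/t$. Renaming $h+\delta$
as $h$, it suffices to show, using $I\to0$ and \eqref{eq:hsmall}, that
\begin{equation}\label{eq:gauss}
  \P\Bigl(\exists\text{ an integer }t\ge m:
  \norm{K(\cdot,t)}>\sqrt{th(\log(t/m))/2}\Bigr)\ge(2-o(1))I .
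\end{equation}

Fix $\eta\in(0,1)$. Starting from $t_0:=m$, define $u_j:=\log(t_j/m)$,
$h_j:=h(u_j)$ and $t_{j+1}:=\lceil t_je^{\eta/h_j}\rceil$. From here on, all
limits as $n\to\infty$ are uniform in $j$. By \eqref{eq:hsmall},
$\eta/h_j\le u_{j+1}-u_j\le(1+o(1))\eta/h_j$. As $h$ varies by $o(1)$ on each
cell, $\sum_je^{-h_j}\sim I/\eta$.

Put $Y_j:=K(\cdot,t_j)/\sqrt{t_j}$, $\lambda_j:=\sqrt{h_j/2}$ and
$\mathcal A_j:=\{\norm{Y_j}>\lambda_j\}$. Each $Y_j$ is a Brownian bridge, so
$\P(\norm{Y_j}>\lambda)$ lies between $e^{-2\lambda^2}$ and $2e^{-2\lambda^2}$, and
is asymptotic to the latter as $\lambda\to\infty$. Thus
$\sum_j\P(\mathcal A_j)\sim2I/\eta$. Almost surely only finitely many
$\mathcal A_j$ occur, so
\begin{equation}\label{eq:last}
  \P\Bigl(\bigcup_j\mathcal A_j\Bigr)=\sum_j\P(\mathcal A_j)\,
  \P\Bigl(\bigcap_{k>j}\mathcal A_k^c\Bigm|\mathcal A_j\Bigr).
\end{equation}
We bound the conditional probability from below.

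\paragraph{Distant times.}
For $k>j$, let $v:=u_k-u_j$ and $\rho:=e^{-v/2}$. Then $h_j\le h_k\le h_j+2v$ and
$v\ge(k-j)\eta/h_k$. Also $Y_k=\rho Y_j+\sqrt{1-\rho^2}\,Y'$ for a bridge $Y'$
independent of $Y_j$. Splitting on whether $\norm{Y_j}>y$ gives, for
$0<y\le\lambda_k/\rho$,
\begin{equation}\label{eq:pair}
  \P(\mathcal A_k\mid\mathcal A_j)\le2e^{h_j-2y^2}
  +2\exp\left\{-\frac{2(\lambda_k-\rho y)^2}{1-\rho^2}\right\}.
\end{equation}
With $y=\lambda_j(3-\rho)/2$ we have $2y^2-h_j\ge h_j(1-\rho)$ and
$\lambda_k-\rho y\ge\lambda_j(1-\rho)/2$. So \eqref{eq:pair} is at most
$4e^{-h_j(1-\rho)/8}\le4e^{-h_j\min(v,1)/24}$. There are three ranges.
\begin{itemize}
\item If $v\le1$, then $h_k\le2h_j$ and the bound is at most
  $4e^{-(k-j)\eta/48}$.
\item At most $3h_j^2/\eta$ indices have $1<v\le h_j$. Each contributes at most
  $4e^{-h_j/24}$, for a total of $o(1)$.
\item If $v>h_j$, then $h_k\le3v$. Taking instead $y=e^{v/4}$ makes
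  \eqref{eq:pair} at most $5e^{-h_k}$ for large $n$. The total is
  $O(I/\eta)=o(1)$.
\end{itemize}
Consequently, for each fixed integer $L$,
\begin{equation}\label{eq:far}
  \sum_{k>j+L}\P(\mathcal A_k\mid\mathcal A_j)\le4\sum_{i>L}e^{-i\eta/48}+o(1).
\end{equation}

\paragraph{Nearby times.}
Write $\lambda=\lambda_j$. For $1\le i\le L$, put $\rho_i:=\sqrt{t_j/t_{j+i}}$ and
define $\xi_i$ by $Y_{j+i}=\rho_iY_j+\xi_i/(4\lambda)$. Then
$4\lambda^2(1-\rho_i)\to i\eta$. The vector $(\xi_i)_{i\le L}$ is symmetric and
independent of $Y_j$, and by scaling it converges in law to
$(K(\cdot,8i\eta))_{i\le L}$ in $C[0,1]^L$. Given $\mathcal A_j$, the overshoot
$\mathcal E_j:=4\lambda(\norm{Y_j}-\lambda)$ converges in law to a standard
exponential variable $\mathcal E$.

Fix $\epsilon\in(0,1/2)$. By Borell's inequality, the supremum of a bounded
centered Gaussian process with maximal variance $s^2$ exceeds $x$ with probability
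at most $\exp\{-(1+o(1))x^2/(2s^2)\}$ as $x\to\infty$. So the events
\[
  \sup_{|p-1/2|\ge\epsilon}|Y_j(p)|>\lambda-1
  \qquad\text{and}\qquad\sup_{p,p'}\,(Y_j(p)-Y_j(p'))>2\lambda-1,
\]
for which $s^2=1/4-\epsilon^2$ and $s^2=1/4$ respectively, have probability
$o(\P(\mathcal A_j))$. Suppose that $\mathcal A_j$ occurs and neither of these
does, and let $\sigma$ be the sign with $\sup_p\sigma Y_j(p)=\norm{Y_j}$. Then
$\pm Y_j(p)\le\lambda-1$, except possibly for the sign $\sigma$ and
$|p-1/2|<\epsilon$. It follows that $\norm{Y_{j+i}}\le\lambda\le\lambda_{j+i}$
provided that $\norm{\xi_i}\le4\lambda$ and
\[
  \mathcal E_j-4\lambda^2(1-\rho_i)+\sup_{|p-1/2|\le\epsilon}\sigma\xi_i(p)<0 .
\]
Let $S_i:=K(1/2,8i\eta)-i\eta$, a random walk with $N(-\eta,2\eta)$ steps taken
independent of $\mathcal E$, and let $S^*:=\sup_{i\ge1}S_i$. Letting $n\to\infty$
and then $\epsilon\downarrow0$, we get
\[
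  \liminf_n\,\inf_j\,\P\Bigl(\bigcap_{i=1}^L\mathcal A_{j+i}^c\Bigm|\mathcal A_j\Bigr)
  \ge\P(\mathcal E+S^*<0)=:\nu(\eta).
\]
Combining this with \eqref{eq:last} and \eqref{eq:far}, and letting $L\to\infty$,
shows that the left side of \eqref{eq:gauss} is at least
$(2\nu(\eta)/\eta-o(1))I$.

\paragraph{Refining the grid.}
Let $S^*_+$ and $S^*_-$ be the positive and negative parts of $S^*$. Since
$e^{S_i}$ is a mean-one martingale, $\P(S^*>y)\le e^{-y}$ and $\E S^*_+<\infty$.
Now $S^*$ is the sum of $S_1$ and an independent copy of $S^*_+$. This gives
$\E S^*_-=\eta$ and $S^*_-\le|S_1|$. Therefore
\[
  \E(S^*_-)^2\le\eta^{1/4}\,\E S^*_-+\E\bigl[S_1^2\,\mathbf 1\{|S_1|>\eta^{1/4}\}\bigr]
  =o(\eta)\quad\text{as }\eta\downarrow0 ,
\]
and $\nu(\eta)=\E[1-e^{-S^*_-}]\ge\eta-\frac12\E(S^*_-)^2=(1-o(1))\eta$. This
proves \eqref{eq:gauss}. \qed

\subsection{Proof of Theorem~\ref{th:bj} and Corollary~\ref{co:adaptive}}

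We need a fixed-time bound with the correct power of $h$.

\begin{lemma}\label{le:bj}
  For $t\ge1$, $h\ge4$ and $R>\log2$,
  \[
    \P\bigl(\exists p\in J_R:t\kl_+(N_t(p)/t,p)>h\bigr)\le(R+5)\sqrt{h/\pi}\,e^{-h}.
  \]
\end{lemma}

\begin{proof}
  Let $\varepsilon:=h/t$ and $x_k:=x_\varepsilon(k/t)$, and let $U_{(k)}$ be the
  order statistics of $U_1,\dots,U_t$. Let $\kappa$ be the first $k$ with
  $x_k>1-e^{-R}$, or $\kappa:=t$ if there is none. Put $y_k:=x_k$ for
  $k\le\kappa$ and $y_k:=T(k/t)$ for $k>\kappa$, where $T$ is the tangent to
  $x_\varepsilon$ at $\kappa/t$.

  A violation at $p\in J_R$ gives $U_{(k)}\le p<x_k$ for
  $k=\min(N_t(p),\kappa)$. Consider the largest $k$ with $U_{(k)}\le y_k$. The
  probability that it is at least $\kappa$ is at most $e^{-h}$. This follows from
  Lemma~\ref{le:tangent}(a) if $\kappa<t$, and from $x_t=e^{-h/t}$ if $\kappa=t$.
  Otherwise it belongs to $\mathcal K:=\{k<\kappa:x_k\in J_R\}$.

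  Fix $k\in\mathcal K$, and write $q:=k/t$, $n_k:=tq(1-q)$ and
  $\theta:=\logit q-\logit x_k$. If $k$ is the largest index, then $N_t(x_k)=k$.
  By Stirling's bounds, this event has probability
  \[
    e^{-h}\binom tkq^k(1-q)^{t-k}\le\frac{e^{-h}}{\sqrt{2\pi n_k}} .
  \]
  Given this event, the other $t-k$ points are i.i.d.\ uniform on $(x_k,1)$. By
  convexity they must satisfy $U_{(k+i)}>y_{k+i}\ge x_k+ix_\varepsilon'(q)/t$ for
  $1\le i\le t-k$. The formula of \citet{daniels} states that $n$ uniform order
  statistics on $(0,1)$ exceed $c/n,2c/n,\dots,c$ respectively with probability
  $1-c$, for $c\in[0,1]$. By \eqref{eq:slope}, the conditional probability that
  $k$ is the largest index is thus at most
  $\beta(\theta):=1-\theta/(e^\theta-1)$.

  We claim that $\beta(\theta)^2\le h/(2n_k)$. As a function of $\theta$, the
  divergence $\kl(q,x_k)=q\theta+\log(1-q+qe^{-\theta})$ vanishes with its
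  derivative at zero, and has second derivative at least $q(1-q)e^{-\theta}$.
  Hence $h\ge n_k\phi(\theta)$, where $\phi(\theta):=\theta-1+e^{-\theta}$. It
  remains to show $\beta\le\sqrt{\phi/2}$. Both sides vanish at zero and
  $\beta'=e^\theta\phi/(e^\theta-1)^2$, so comparing derivatives reduces this to
  \[
    (e^\theta-1)^2e^{-4\theta/3}-2\phi(\theta)\ge0 .
  \]
  The left side vanishes with its derivative at zero. With $z=e^{\theta/3}\ge1$,
  its second derivative is $\frac29z^{-4}(2z^6-z^3-9z+8)$. The polynomial vanishes
  at $z=1$ and increases thereafter, which proves the claim.

  The probability that $k$ is the largest index is therefore at most
  \[
    \tfrac12\sqrt{h/\pi}\,e^{-h}\,\tau(n_k),\qquad
    \tau(y):=\min\bigl\{\sqrt{2/(hy)},\,1/y\bigr\}.
  \]
  Since $1/n_k=1/k+1/(t-k)$ and $\tau(y)$ is a subadditive function of $1/y$, we
  have $\tau(n_k)\le\tau(k)+\tau(t-k)$. For $k\in\mathcal K$, both $k$ and $t-k$
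  are positive integers no smaller than $j_0:=(\sqrt{te^{-R}}-\sqrt h)_+^2$. For
  $k$ this follows from $q>x_k$. For $t-k$ it follows from the Hellinger bound
  $\kl(q,x_k)\ge(\sqrt{1-x_k}-\sqrt{1-q})^2$.

  Finally, the sum of $\tau(j)$ over positive integers $j\in[j_0,t]$ is at most
  $R+4$. If $te^{-R}\le3h$, it is at most $\int_0^{3he^R}\tau=2+\log6+R$.
  Otherwise $j_0\ge te^{-R}/6\ge2$, and it is at most
  $1/j_0+\log(t/j_0)\le\frac12+\log6+R$. The total probability is thus at most
  $e^{-h}[1+(R+4)\sqrt{h/\pi}]$, and $1\le\sqrt{h/\pi}$.
\end{proof}

\paragraph{The upper bound in Theorem~\ref{th:bj}.}
Let $\mathcal P$ consist of those rational points and endpoints $p$ of $J_R$ for
which $h_t/t<\log(1/p)$ for some $t\ge m$, and let $m_p$ be the first such $t$.
For $t\ge m_p$, let $q_t(p)\in(p,1)$ solve $t\kl(q_t(p),p)=h_t$, and put
$B_t(p):=tq_t(p)$. As $q_t(p)$ is nonincreasing in $t$, we have
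$B_{t+1}(p)-B_t(p)\le q_t(p)$. So Lemma~\ref{le:transfer} applies with
$a_t(p):=h_t/t$. By right-continuity, every upper violation implies its crossing
event. Lemma~\ref{le:bj} bounds the $t$th expectation by
$(R+5)\pi^{-1/2}h_t^{3/2}e^{-h_t}/t$. Multiplying by four and doubling gives the
result.

\paragraph{Optimality of the power.}
Take $F$ uniform and $h_t=C+\log(t/m)$. A bound with power $\gamma$ would be
$O(C^\gamma e^{-C})$ as $C\to\infty$, uniformly in $m$. Use the coordinates
$u=\log(t/m)\in[0,1]$ and $v=\logit p$, $p\in J_R$. As $m\to\infty$, the coupling
with the Kiefer process and a Taylor expansion show that the supremum of
$D_t(N_t(p)/t,p)$ over this rectangle converges in law to $\sup Z^2/2$. Here $Z$ is
the stationary centered Gaussian field with covariance $e^{-(|u|+|v|)/2}$. For this
field, $\P(\sup Z>z)$ is asymptotic to a positive constant times $z^4\Pbar(z)$
\citep[Theorem~7.1]{piterbarg}. Since $h_t\le C+1$ on the rectangle, the lower
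limit of the crossing probability as $m\to\infty$ is at least a constant times
$C^{3/2}e^{-C}$. Hence $\gamma\ge3/2$. \qed

\paragraph{Proof of Corollary~\ref{co:adaptive}.}
For $j\ge1$, let $R_j:=2^{j+2}-5$, and define $H_t^{(j)},h_t^{(j)}$ as in the
corollary with $2^{j+1}$ in place of $\Lambda(p)$. Then
$5\le H^{(j)}_t\le h_t^{(j)}\le2H_t^{(j)}$, which gives
$(h_t^{(j)})^{3/2}e^{-h_t^{(j)}}\le e^{-H_t^{(j)}}$. The derivative of $h_t^{(j)}$
with respect to $\log t$ is below $2$, so $h_t^{(j)}/t$ is nonincreasing.
Comparison with an integral gives
$\sum_{t\ge m}t^{-1}e^{-\ell_t}\ell_t^{-2}\le1+1/e$. By Theorem~\ref{th:bj} for
the uniform distribution, the $j$th band therefore fails with probability at most
\[
  \frac{8\cdot2^{j+2}}{\sqrt\pi}\cdot\frac{(1+1/e)\,\alpha}{6.2\cdot4^{j+1}}
  \le2^{-j}\alpha .
\]
With probability at least $1-\alpha$, none fails. Each $p\in(0,1)$ has
$2^{j+1}<\Lambda(p)\le2^{j+2}$ for some $j\ge1$, and then $p\in J_{R_j}$ and
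$h_t^{(j)}\le h_t(p)$. So $q_t^-(p)-1/t\le N_t(p)/t\le q_t^+(p)+1/t$ for all
$t\ge m$ and all $p$, and \eqref{eq:invert} completes the proof. \qed

\begin{thebibliography}{99}
\small
\bibitem[Aldous(1989)]{aldous}
D.~Aldous (1989). \emph{Probability Approximations via the Poisson Clumping
Heuristic}. Springer.

\bibitem[Alfers and Dinges(1984)]{ad}
D.~Alfers and H.~Dinges (1984). A normal approximation for beta and gamma tail
probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 65, 399--420.

\bibitem[Berk and Jones(1979)]{bj}
R.~H. Berk and D.~H. Jones (1979). Goodness-of-fit test statistics that dominate
the Kolmogorov statistics. \emph{Z. Wahrsch. Verw. Gebiete} 47, 47--59.

\bibitem[Berman(1992)]{berman}
S.~M. Berman (1992). \emph{Sojourns and Extremes of Stochastic Processes}.
Wadsworth \& Brooks/Cole.

\bibitem[Chan and Lai(2006)]{chanlai}
H.~P. Chan and T.~L. Lai (2006). Maxima of asymptotically Gaussian random fields
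and moderate deviation approximations to boundary crossing probabilities of sums
of random variables with multidimensional indices. \emph{Ann. Probab.} 34,
80--121.

\bibitem[Chung(1949)]{chung}
K.~L. Chung (1949). An estimate concerning the Kolmogoroff limit distribution.
\emph{Trans. Amer. Math. Soc.} 67, 36--50.

\bibitem[Clerico et~al.(2026)]{cfr}
E.~Clerico, H.~E. Flynn and P.~Rebeschini (2026). Uniform mean estimation for
monotonic processes. \emph{Statist. Probab. Lett.} arXiv:2502.01244.

\bibitem[Daniels(1945)]{daniels}
H.~E. Daniels (1945). The statistical theory of the strength of bundles of
threads. I. \emph{Proc. Roy. Soc. London A} 183, 405--435.

\bibitem[Darling and Robbins(1968)]{dr}
D.~A. Darling and H.~Robbins (1968). Some nonparametric sequential tests with
power one. \emph{Proc. Natl. Acad. Sci. USA} 61, 804--809.

\bibitem[D\"umbgen and Wellner(2023)]{dw}
L.~D\"umbgen and J.~A. Wellner (2023). A new approach to tests and confidence
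bands for distribution functions. \emph{Ann. Statist.} 51, 260--289.

\bibitem[Dvoretzky et~al.(1956)]{dkw}
A.~Dvoretzky, J.~Kiefer and J.~Wolfowitz (1956). Asymptotic minimax character of
the sample distribution function and of the classical multinomial estimator.
\emph{Ann. Math. Statist.} 27, 642--669.

\bibitem[Howard and Ramdas(2022)]{hr}
S.~R. Howard and A.~Ramdas (2022). Sequential estimation of quantiles with
applications to A/B testing and best-arm identification. \emph{Bernoulli} 28,
1704--1728. arXiv:1906.09712.

\bibitem[Hultberg et~al.(2026)]{hzr}
B.~Hultberg, D.~Zachariah and A.~H. Ribeiro (2026). Anytime valid confidence
bands for distribution functions. arXiv:2610.36149.

\bibitem[Koml\'os et~al.(1975)]{kmt}
J.~Koml\'os, P.~Major and G.~Tusn\'ady (1975). An approximation of partial sums of
independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32,
111--131.

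\bibitem[Li and Siegmund(2015)]{ls}
J.~Li and D.~Siegmund (2015). Higher criticism: $p$-values and criticism.
\emph{Ann. Statist.} 43, 1323--1350.

\bibitem[Maillard(2021)]{maillard}
O.-A. Maillard (2021). Local Dvoretzky-Kiefer-Wolfowitz confidence bands.
\emph{Math. Methods Statist.} 30, 16--46.

\bibitem[Manole and Ramdas(2023)]{mr}
T.~Manole and A.~Ramdas (2023). Martingale methods for sequential estimation of
convex functionals and divergences. \emph{IEEE Trans. Inform. Theory} 69.
arXiv:2103.09267.

\bibitem[Massart(1990)]{massart}
P.~Massart (1990). The tight constant in the Dvoretzky-Kiefer-Wolfowitz
inequality. \emph{Ann. Probab.} 18, 1269--1283.

\bibitem[Mineiro and Howard(2023)]{mh}
P.~Mineiro and S.~R. Howard (2023). Time-uniform confidence bands for the CDF
under nonstationarity. arXiv:2302.14248.

\bibitem[Pickands(1969)]{pickands}
J.~Pickands (1969). Upcrossing probabilities for stationary Gaussian processes.
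\emph{Trans. Amer. Math. Soc.} 145, 51--73.

\bibitem[Piterbarg(1996)]{piterbarg}
V.~I. Piterbarg (1996). \emph{Asymptotic Methods in the Theory of Gaussian
Processes and Fields}. American Mathematical Society.

\bibitem[Reeve(2024)]{reeve}
H.~W.~J. Reeve (2024). A short proof of the Dvoretzky-Kiefer-Wolfowitz-Massart
inequality. arXiv:2403.16651.

\bibitem[Stanley(1972)]{stanley}
R.~M. Stanley (1972). Boundary crossing probabilities for the Kolmogorov-Smirnov
statistics. \emph{Ann. Math. Statist.} 43, 664--668.

\bibitem[Zubkov and Serov(2013)]{zs}
A.~M. Zubkov and A.~A. Serov (2013). A complete proof of universal inequalities
for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57,
539--544. arXiv:1207.3838.
\end{thebibliography}

\end{document}
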